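# Eigenmoments for Multifragmentation: Exact Asymptotics and Scaling at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract:** Giraud and Peschanski proposed that the eigenmodes of a discrete fragmentation cascade are approximately moments of noninteger order. We prove this law, with a nonzero amplitude and a power-law error, for a general class of asymptotically scale-invariant rates, including non-integrable splitting functions. For their two-parameter family of rates we find the asymptotic eigenvectors throughout the parameter plane, which contains phases with stretched exponentials and with negative orders. We then derive a finite-size scaling law which is uniform in time. An eigenmoment follows one exponential, apart from a single error-function step at a time proportional to the logarithm of the initial mass.

---

A cluster of mass $A$ which decays by binary splittings, with rates $w_{jk}=w_{k-j,k}>0$, produces mean multiplicities obeying $N_j(0)=\delta_{jA}$ and

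$$
\frac{dN_j}{dt}=-c_jN_j+\sum_{k=j+1}^A w_{jk}N_k,\qquad c_k=\frac12\sum_{j<k}w_{jk}=\sum_{j<k}\frac jk\,w_{jk}. \tag{1}
$$

For any sequence $f$, the time derivative of $\sum f_kN_k$ is $\sum (Lf)_kN_k$, where

$$
(Lf)_k=\sum_{j<k}w_{jk}f_j-c_kf_k. \tag{2}
$$

Fix $\lambda\ge2$. For complex $z$, define $h_k(z)$ by $h_k=0$ for $k<\lambda$, $h_\lambda=1$, and

$$
(c_k-z)\,h_k=\sum_{j<k}w_{jk}h_j,\qquad k>\lambda. \tag{3}
$$

Then $\mathcal M_{\lambda k}=h_k(c_\lambda)$ is the left eigenvector with eigenvalue $-c_\lambda$. It does not depend on $A$.

Giraud and Peschanski [1] studied in particular the rates

$$
w_{jk}=\frac{(j/k)^{-\beta}+(1-j/k)^{-\beta}}{2k^{\alpha}}. \tag{4}
$$

From a continuous limit and numerical examples they argued that, for $\alpha=1$, $\mathcal M_{\lambda k}$ is nearly a power $k^{q(\lambda)}$. They left open the region $\alpha>1$, and the connection between their short-time scaling and the long-time theory [2]. With Ma [3] they solved the three cases $\alpha=1$, $\beta=-1,0,1$ in closed form. Further numerical scaling laws appear in Ref. [4].

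The sharpest related results concern sampling-consistent rates, $w_{jk}=\binom kj\int x^j(1-x)^{k-j}\varphi(x)dx$. These include the beta-splitting trees, and Eq. (4) with $\alpha=\beta=1$. For them one has Mellin expansions of leaf heights [5,6] and phase transitions of separation times [7]. That work rests on an exact embedding in a continuous fragmentation, which forces $\mathcal M_{\lambda k}=\binom k\lambda$ and thus excludes noninteger orders. Without an embedding, there are order-of-growth estimates for recurrences with integrable shape functions [8], weak limits of absorption times [9], and long-time results for fixed initial data [10]. To our knowledge, none of these gives the three theorems below.

Throughout, $K$ is a large constant and $\epsilon$ a small positive one. Both may change from line to line and may depend on $\lambda$ and on the rates. We often use a *comparison principle*. Take a recurrence $d_kh_k=\sum_{j<k}a_{jk}h_j$, with $a_{jk}\ge0$ and $d_k>0$ for large $k$. Call a sequence a supersolution (subsolution) if it obeys the recurrence with $\ge$ (with $\le$) for large $k$. By induction, a supersolution which dominates a subsolution on a long enough initial segment dominates it everywhere.

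## 1. *The scale-invariant case*

Let $\varphi(x)=\varphi(1-x)$ be positive and $C^1$ on $(0,1)$, and set $\omega=x(1-x)$. We assume that, for some $0\le b<2$ and $\delta>0$,

$$
\varphi+\omega|\varphi'|\le K\omega^{-b},\qquad |k\,w_{jk}-\varphi(x)|\le K\omega^{-b}(k\omega)^{-\delta}\quad\text{at }x=j/k. \tag{5}
$$

This covers Eq. (4) with $\alpha=1$, $\beta<2$, where $b=\max(\beta,0)$. It also allows changes of the rates by bounded factors for the emission of light fragments. The function

$$
\Phi(p)=\int_0^1\varphi(x)\,(x-x^p)\,dx \tag{6}
$$

is holomorphic for $\operatorname{Re}p>b-1$. On the real axis $\Phi'>0$, $\Phi''<0$ and $\Phi(1)=0$. Let $Q$ be its inverse, continued analytically near the real axis. We also assume

$$
c_\lambda<c_k\ \text{ for all }k>\lambda,\qquad c_\lambda<\Phi(\infty)\le\infty. \tag{7}
$$

The consistency equation of Ref. [1], $\Phi(q)=c_\lambda$, then has the unique real solution $q(\lambda)=Q(c_\lambda)>1$.

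**Theorem 1.** *Under Eqs. (5,7) there are $C_\lambda>0$ and $\epsilon>0$ such that*

$$
\mathcal M_{\lambda k}=C_\lambda\,k^{q(\lambda)}\,[1+O(k^{-\epsilon})]. \tag{8}
$$

The time evolution will require a stronger statement. Set $c_*=\min(\Phi(\infty),\inf_{k>\lambda}c_k)$.

**Proposition.** *Let $q>b-1$ and $z_0=\Phi(q)<c_*$. The following hold uniformly for $q$ in compact sets.*

*(i) In a complex disc around $z_0$, $h_k(z)=C(z)k^{Q(z)}[1+O(k^{-\epsilon})]$, where $C$ is holomorphic, nonzero, and positive for real $z$.*

*(ii) For each $r>0$ there is $\epsilon>0$ such that $|h_k(z_0+iy)|\le Kk^{q-\epsilon}$ for all real $|y|\ge r$.*

*Proof. Step 1: action of $L$ on powers.* For $\operatorname{Re}p$ in a compact subset of $(b-1,\infty)$, there is $0<\eta<1$ such that

$$
|Lk^p+\Phi(p)k^p|\le K(1+|p|)\,k^{\operatorname{Re}p-\eta}. \tag{9}
$$

Indeed, $Lk^p=k^p\sum_j w_{jk}[(j/k)^p-j/k]$. Put $a=1-b+\min(1,\inf\operatorname{Re}p)>0$. Up to a factor $K(1+|p|)$, the function $\varphi(x)(x^p-x)$ is bounded by $\omega^{a-1}$ and its derivative by $\omega^{a-2}$. Up to the same factor, its Riemann sum differs from its integral by at most

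$$
k^{-1}\int_{1/k}^{1-1/k}\omega^{a-2}dx+k^{-a}.
$$

Replacing $\varphi(j/k)$ by $kw_{jk}$ costs $k^{-1}\sum_j\omega^{a-1}(k\omega)^{-\delta}$. Both errors are $O(k^{-\eta})$ for $\eta<\min(1,a,\delta)$, which proves Eq. (9).

Since $c_k\ge-k^{-p}Lk^p$ for real $p$, we get $\liminf c_k\ge\Phi(\infty)$. Thus Eq. (7) implies $c_\lambda<c_*$, and Theorem 1 is a special case of (i).

*Step 2: real $z$.* Take $\epsilon<\min(\eta,q+1-b)$. By Eq. (9), $k^q-\frac12k^{q-\epsilon}$ is a positive supersolution of Eq. (3) at $z_0$. Likewise $(k^q+k^{q-\epsilon})1_{k\ge\lambda}$ is a subsolution, since the truncation costs only $O(k^{b-1})$. As $h_k(z_0)>0$ for $k\ge\lambda$, comparison gives $h_k(z_0)\asymp k^q$. Induction also gives $|h_k(z)|\le h_k(\operatorname{Re}z)$ for $\operatorname{Re}z<c_*$.

*Step 3: a Mellin representation.* We split off a smoothing part of $L$, in the spirit of Ref. [11]. Choose a nonzero smooth function $\kappa$, compactly supported in $(0,1)$, with $0\le\kappa\le\varphi/2$. Define

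$$
(\mathcal Kf)(y)=\frac1y\sum_j\kappa(j/y)f_j,\qquad L_0=L-\mathcal K,\qquad \Phi_0(p)=\Phi(p)+\int_0^1\kappa(x)x^pdx .
$$

The off-diagonal coefficients of $L_0$ are nonnegative for large $k$, and Eq. (9) holds for the pair $(L_0,\Phi_0)$.

Set $\sigma=q-3\rho$, $s=q+2\rho$ and $z_1=\Phi(q+\rho)$. For small $\rho>0$ we have $\sigma>b-1$, $s-\eta<\sigma$, $z_1<c_*$ and $\Phi_0(\sigma)>z_1$. All bounds in this step are uniform in the half-plane $\operatorname{Re}z\le z_1$, where $h_k=O(k^{q+\rho})$ by Step 2.

The function $g=\mathcal Kh$ is smooth and vanishes for $y\le1$. With $\mathcal D=y\,d/dy$, each $\mathcal D^mg$ is $O(y^{q+\rho})$, because $\mathcal D$ merely replaces $\kappa$ by $-(x\kappa)'$. Hence the Mellin transform $\hat g(p)=\int g(y)y^{-p-1}dy$ decays faster than any power of $|p|$ in $\operatorname{Re}p\ge s$. In that half-plane $\operatorname{Re}\Phi_0(p)\ge\Phi_0(\sigma)>z_1$, so we may define

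$$
f(y)=\frac1{2\pi i}\int_{\operatorname{Re}p=s}\frac{\hat g(p)}{\Phi_0(p)-z}\,y^p\,dp .
$$

Both $f$ and $\mathcal Df$ are $O(y^s)$. Moving the contour to the right shows that $f=0$ for $y\le1$.

By Eq. (9), $(L_0+z)f=-g+O(k^{s-\eta})$, whereas $(L_0+z)h=-g$ for $k>\lambda$. Since $|c_k-z|\ge c_k-z_1$, it follows that, for large $k$,

$$
(L_0+z_1)|h-f|\ge-Kk^{\sigma}.
$$

On the other hand, $(L_0+z_1)k^\sigma\le-\epsilon k^\sigma$ for large $k$. Comparison yields $h_k-f(k)=O(k^\sigma)$.

Now consider $E(y)=g(y)-\int\kappa(x)f(xy)dx$. It equals $\mathcal K(h-f)$ plus a Riemann-sum error $O(y^{s-1})$, so $E=O(y^\sigma)$. The same holds for $\mathcal D^mE$, and $E=0$ for $y\le1$. Therefore $\hat E$ is holomorphic and $O((1+|p|)^{-2})$ in $\operatorname{Re}p\ge q-2\rho$. For $\operatorname{Re}p>s$ we have $\hat E=\hat g-(\Phi_0-\Phi)\hat f=(\Phi-z)\hat f$. Thus

$$
h_k(z)=\frac1{2\pi i}\int_{\operatorname{Re}p=s}\frac{\hat E(p)}{\Phi(p)-z}\,k^p\,dp+O(k^\sigma). \tag{10}
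$$

*Step 4: the poles.* The difference

$$
\operatorname{Re}\Phi(p)-\Phi(\operatorname{Re}p)=\int_0^1\varphi(x)\,x^{\operatorname{Re}p}\,[1-\cos(\operatorname{Im}p\,\ln x)]\,dx
$$

is bounded away from zero when $\operatorname{Im}p$ is, by continuity and the Riemann–Lebesgue lemma. So for each small $d>0$ there is $\epsilon<\rho$ such that $\operatorname{Re}\Phi(p)\ge z_0+2\epsilon$ on the strip $q-\epsilon\le\operatorname{Re}p\le s$, outside the disc $|p-q|<d$.

For (i), choose $d$ so that $\Phi$ is injective on the closed disc. For $z$ close to $z_0$, the only pole in the strip is $Q(z)$. Moving the contour to $\operatorname{Re}p=q-\epsilon$ gives $h_k=C(z)k^{Q(z)}+O(k^{q-\epsilon})$. The amplitude $C$ is holomorphic, as a uniform limit of $h_kk^{-Q(z)}$. It is positive for real $z$ by Step 2, hence nonzero on a smaller disc.

For (ii), choose $d$ so that $|\operatorname{Im}\Phi|\le r/2$ on the disc. If $|\operatorname{Im}z|\ge r$ and $\operatorname{Re}z$ is close to $z_0$, then $|\Phi-z|\ge\min(\epsilon,r/2)$ on the whole strip, and the same shift gives $O(k^{q-\epsilon})$. A finite covering gives uniformity in $q$. ∎

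The proof is unchanged if the diagonal elements $c_k$ in Eqs. (2,3) are modified by $O(k^{-\delta})$, with $c_*$ redefined accordingly. This will be used below.

## 2. *Scale-dependent cases*

We now take Eq. (4) with arbitrary real $\alpha,\beta$. Let $\zeta$ be Riemann's function. For $\beta>1$ define

$$
\psi(\theta)=\sum_{i\ge1}\frac{1-e^{-i\theta}}{i^\beta},\qquad V(y)=2c_\lambda y^{\alpha-\beta}+\sum_{i\ge0}(y+i)^{-\beta}. \tag{11}
$$

**Theorem 2.** *As $k\to\infty$, the eigenvector behaves as follows, with a constant $C>0$ in cases (a–d).*

*(a) If $\alpha<\max(1,\beta-1)$, or $(\alpha,\beta)=(1,2)$, then $\mathcal M_{\lambda k}\sim Ck$.*

*(b) If $\alpha=1$ and $\beta<2$, then $\mathcal M_{\lambda k}\sim Ck^{q(\lambda)}$.*

*(c) If $\alpha=\beta-1>1$, put $\tilde q=2c_\lambda/\zeta(\alpha)$. Then $\mathcal M_{\lambda k}\sim Ck$, $Ck\ln k$ or $Ck^{\tilde q}$, according as $\tilde q<1$, $\tilde q=1$ or $\tilde q>1$.*

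*(d) If $\max(1,\beta-1)<\alpha\le\beta$, let $\theta(y)$ solve $\psi(\theta)=V(y)$. Then*

$$
\mathcal M_{\lambda k}\sim \frac{C}{\sqrt{\psi'(\theta(k))}}\ \exp\int_{\lambda+1}^k\theta(y)\,dy. \tag{12}
$$

*(e) If $\alpha>\max(1,\beta)$, then $\mathcal M_{\lambda k}\sim Dk^{\max(\beta,0)-\alpha}$ with $D\ne0$. For given $\beta$ and $\lambda$, this holds outside a set of $\alpha$ with no accumulation point in the open half-line.*

These cases exhaust the plane. In (d), $\ln\mathcal M_{\lambda k}$ is of order $k^{(\alpha-1)/(\beta-1)}$ for $\beta<2$, and of order $k^{\alpha-\beta+1}$ for $\beta>2$.

The theorem shows that the orders $5.7$ and $20$, fitted in Ref. [1] for $\beta=0$, $\lambda=2$ and $\alpha=1.1,\ 1.2$, are transients. In this part of the shattering region [12], the generic asymptotic order is $-\alpha$. It can set in only after $c_k$ has fallen below $c_2$, near $k=2^{\alpha/(\alpha-1)}$, which exceeds the size $A=50$ used there.

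*Proof.* Write $h_k=\mathcal M_{\lambda k}$ and $c_k=\frac12k^{\beta-\alpha}H_k$, with $H_k=\sum_{j<k}j^{-\beta}$. We first check that $c_k$ increases strictly in cases (a–d), so that $h_k>0$ for $k\ge\lambda$.

This is evident if $\alpha\le\beta$. Otherwise $\beta<\alpha\le1$, and it suffices to consider $H_k/k^{1-\beta}$. From $k$ to $k+1$, the increments of numerator and denominator are in the ratio

$$
\Big[(1-\beta)\int_0^1(1+x/k)^{-\beta}dx\Big]^{-1}.
$$

For $\beta\ge0$ this is at least $1/(1-\beta)>H_k/k^{1-\beta}$. For $\beta<0$ it increases with $k$, and $H_1=0$. Either way the quotient increases.

*Cases (a,b) with $\beta<2$.* For $\alpha=1$, $c_k$ increases to $\Phi(\infty)$, so Theorem 1 applies. For $\alpha<1$, multiply Eq. (3) by $k^{\alpha-1}$. It becomes the $\alpha=1$ equation at $z=0$, with the diagonal modified by $-c_\lambda k^{\alpha-1}$. That diagonal is bounded away from zero for $k>\lambda$, so the Proposition applies with $q=1$.

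*A renewal equation for $\beta>1$.* With $h_j=0$ for $j\le0$, the eigenvalue equation reads, for all $k\ge1$,

$$
\sum_{i\ge1}i^{-\beta}(h_k-h_{k-i})=R_k\equiv V(k)h_k+S_k,\qquad S_k=\sum_{j<k}j^{-\beta}h_j .
$$

Inverting the convolution gives

$$
h_k=\sum_{j\le k}U_{k-j}R_j,\qquad \sum_{n\ge0}U_ne^{-n\theta}=\frac1{\psi(\theta)}. \tag{13}
$$

Here $U_n>0$, and $U_0V(k)<1$ for $k>\lambda$, so the comparison principle applies to Eq. (13).

Kaluza's theorem [13] states that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients beyond the constant term. The series $\psi/(1-e^{-\theta})$ has the log-convex coefficients $\sum_{i>n}i^{-\beta}$. Hence $U_n$ is nonincreasing.

As $\theta\to0$, $\psi$ is equivalent to $|\Gamma(1-\beta)|\theta^{\beta-1}$, $\theta\ln(1/\theta)$ or $\zeta(\beta-1)\theta$, for $\beta<2$, $\beta=2$ or $\beta>2$. The Tauberian theorem for monotone sequences [14] therefore gives

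$$
U_n\sim\frac1{\Gamma(\nu)\,n\,\psi(1/n)},\qquad \nu=\min(1,\beta-1). \tag{14}
$$

*Cases (a,c) with $\beta>2$.* Put $Z=\zeta(\beta-1)$. The sequence $U_n-1/Z$ is nonnegative and nonincreasing, and its generating function is $O(\theta^{\epsilon-1})$. Hence it is $O(n^{-\epsilon})$. Also $V(k)=\tilde qZ/k+O(k^{-1-\epsilon})$, where we set $\tilde q=0$ in case (a).

For $s>\max(1,\tilde q)$, inserting $j^s$ for $h_j$ on the right of Eq. (13) produces $(\tilde q/s+o(1))k^s$. So $h_k=O(k^s)$. With $T_k=Z^{-1}\sum_{j\le k}R_j$, we obtain $0\le h_k-T_k=O(k^{s-\epsilon})$ and

$$
\frac{\tilde qT_k}k\le T_k-T_{k-1}=\frac{\tilde qT_k}k+\frac{S_k}Z+O(k^{s-1-\epsilon}).
$$

Take $s$ close to $\max(1,\tilde q)$. If $\tilde q>1$, the last two terms are $O(k^{\tilde q-1-\epsilon})$. Then $T_k/k^{\tilde q}$ converges, and the inequality makes the limit positive. If $\tilde q\le1$, then $S_k\to S>0$. Thus $T_k\sim Sk/[Z(1-\tilde q)]$ for $\tilde q<1$, and $T_k\sim(S/Z)k\ln k$ for $\tilde q=1$.

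*Case (a) with $\beta=2$.* For large $m$, the sequence $f_k=2k-k1_{k\le m}$ is a supersolution of Eq. (3), since $Lf\le-\frac12k^{2-\alpha}\ln m$ for $k>m$. The sequence $k1_{k\ge\lambda}+K\delta_{k\lambda}$ is a subsolution, since $\sum_{j<\lambda}jw_{jk}\le Kw_{\lambda k}$. So $u_k=h_k/k\asymp1$.

Mass conservation gives $k=\sum_jU_{k-j}R^0_j$, with $R_j^0=\sum_ii^{-2}\min(i,j)=\ln j+O(1)$. Hence $u_k$ is an average of the ratios

$$
R_j/R^0_j=\bar u_j+O(1/\ln j),\qquad \bar u_j=\sum_{i<j}\frac{u_i}i\Big/\sum_{i<j}\frac1i,
$$

with weights $U_{k-j}R_j^0/k$. The indices $j\le k/\ln^3k$ carry total weight $O(1/\ln^2k)$. For the others, $\bar u_j-\bar u_k=O(\ln\ln k/\ln k)$. Consequently $u_k-\bar u_k=O(\ln\ln k/\ln k)$. The increments $\bar u_{k+1}-\bar u_k=O(\ln\ln k/(k\ln^2k))$ are then summable, so $u_k$ converges.

*Case (d).* Eq. (12) is a WKB formula, of the type known for three-term recurrences [15]. The function $V$ decreases from $V(\lambda)=\psi(\infty)$, so $\theta(y)$ is defined, decreasing and bounded for $y\ge\lambda+1$. On this range $\theta\psi'\asymp\psi$, $\theta^m\psi^{(m)}=O(\psi)$ and $V^{(m)}=O(V/y^m)$. Differentiating $\psi(\theta)=V$ gives $\theta^{(m)}=O(\theta/y^m)$. Since $\beta-\alpha<\nu$, we also have $y\theta(y)\ge y^\epsilon$ for large $y$.

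Let $F$ be the right side of Eq. (12) with $C=1$, and set $F(\lambda)=1$. At $\theta=\theta(k)$, the numbers $\pi_n=\psi(\theta)U_ne^{-n\theta}$ form a probability law, with

$$
\langle n\rangle=\frac{\psi'}\psi,\qquad\langle n^2\rangle=\frac{2\psi'^2}{\psi^2}-\frac{\psi''}\psi,\qquad\langle n^m\rangle=O(\theta^{-m}).
$$

The prefactor of $F$ is such that $(\ln VF)'=\theta+\theta_1$, where $\theta_1=\theta'\langle n^2\rangle/(2\langle n\rangle)$ satisfies $\theta_1^{(m)}=O(k^{-1-m})$. For $n\le k/2$, Taylor's formula gives

$$
\frac{U_nV(k-n)F(k-n)}{F(k)}=\pi_ne^{\xi_n},\qquad \xi_n=-n\theta_1+\frac{n^2\theta'}2+O\Big(\frac{n^2+n^3\theta}{k^2}\Big).
$$

Moreover $\xi_n\le K$, because $\theta$ decreases. The terms with $n>k/2$ are $O(k^Ke^{-k\theta/2})$ and negligible. The two explicit terms of $\xi_n$ cancel on average, so the sum over $n$ is $1+O((k\theta)^{-2})$.

The $S$-part of Eq. (13) is $\sum_{j<k}j^{-\beta}h_j\sum_{n<k-j}U_n$. Evaluated on $F$ and divided by $F(k)$, it is $O(k^{-\beta}/(\theta\psi))=O(k^{-\alpha}/\theta)$.

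Thus $u_k=h_k/F(k)$ obeys a recurrence with nonnegative coefficients. They differ from the probability law $P_{kj}\propto U_{k-j}V(j)F(j)$, $\lambda\le j\le k$, by at most $K\Delta_k$ in total, where $\Delta_k=k^{-1-2\epsilon}/\theta(k)$. By the same expansion, the mean of $k-j$ under $P$ is of order $1/\theta$. Convexity then gives

$$
\sum_jP_{kj}\,j^{-\epsilon}-k^{-\epsilon}\ge k^\epsilon\Delta_k/K. \tag{15}
$$

So $1-\frac12k^{-\epsilon}$ is a supersolution and $1+k^{-\epsilon}$ a subsolution, whence $u_k\asymp1$.

To prove convergence we use Doeblin's contraction argument. Run the Markov chain $P$ from any $k\ge n$, with $n$ large, and let $X$ be its first position below $n$. By Eq. (15) and optional stopping, the expected sum of $\Delta$ along the path is at most $K\,\mathbb EX^{-\epsilon}$. Hence $|u_k-\mathbb Eu_X|\le K\,\mathbb EX^{-\epsilon}$.

Given that the preceding position is $n+d$, the probability of $X=n-i$ is proportional to $U_{d+i}(VF)(n-i)$. Let $m=\lceil1/\theta(n)\rceil$. The ratio $(VF)(n-i)/(VF)(n)$ is

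- of order one for $i\le m$;
- at most $Ke^{-i/m}$ for $i\le n/2$;
- at most $n^Ke^{-n/2m}$ for $i>n/2$.

Monotonicity and Eq. (14) give $\sum_{i\le m}U_{d+i}\le KmU_{d+m}$, uniformly in $d\ge0$. So, whatever the starting point, each of the $m$ sites below $n$ has probability at least $1/(Km)$. The probability of $X<n/2$ decays faster than any power of $n$. The oscillation $\Omega(n)$ of $u$ on $[n,\infty)$ therefore satisfies

$$
\Omega(n)\le(1-1/K)\,\Omega(n/2)+O(n^{-\epsilon}).
$$

It tends to zero, and Eq. (12) follows.

*Case (e).* Now $c_k\to0$. Suppose that $c_k\ne c_\lambda$ for $k>\lambda$, and put $b=\max(\beta,0)$. We have $k^{\alpha-b}w_{jk}\le j^{-b}+(k-j)^{-b}$. For large $k$, the quantities $m_k=k^{\alpha-b}|h_k|$ therefore obey

$$
m_k\le K\sum_{j\le k/2}j^{-\alpha}m_j+Kk^{b-\alpha}\sum_{i<k}i^{-b}\ \max_{j<k}m_j .
$$

The series $\sum j^{-\alpha}$ converges, and the coefficient of the maximum tends to zero. Hence $m_k$ is bounded. Dominated convergence gives

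$$
k^{\alpha-b}h_k\to D=-\frac{1+\delta_{\beta0}}{2c_\lambda}\sum_jj^{-b}h_j .
$$

These bounds are locally uniform for complex $\alpha$ with $\operatorname{Re}\alpha>\max(1,\beta)$, once $h$ is multiplied by the finitely many factors $c_k-c_\lambda$ that can vanish locally. So $D$ is meromorphic in $\alpha$.

As $\alpha\to+\infty$, both $\sup_{k>\lambda}c_k/c_\lambda$ and $\sum_{k>\lambda}\max_jw_{jk}/c_\lambda$ tend to zero. Eq. (3) then gives $\sum_{k>\lambda}|h_k|\to0$, so $D$ is not identically zero. Its zeros and the resonances $c_k=c_\lambda$ thus form a discrete set. ∎

## 3. *Finite-size scaling at all times*

As an application we return to Eqs. (5,7), and consider the truncated moments of Ref. [1],

$$
M_\lambda(t)=\sum_{k\ge\lambda}k^{q(\lambda)}N_k(t).
$$

Let $\mathcal G$ be the standard Gaussian distribution function, and set

$$
\ell=\ln A,\qquad t_\lambda=\ell\,Q'(c_\lambda)=\frac{\ln A}{\Phi'(q(\lambda))},\qquad v_\lambda=\ell\,Q''(c_\lambda)>0 .
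$$

**Theorem 3.** *As $A\to\infty$, uniformly for all $t\ge0$,*

$$
M_\lambda(t)=A^{q(\lambda)}e^{-c_\lambda t}\left[1+\big(\lambda^{q(\lambda)}C_\lambda-1\big)\,\mathcal G\Big(\frac{t-t_\lambda}{\sqrt{v_\lambda}}\Big)+O(\ell^{-1/2})\right]. \tag{16}
$$

*Uniformly for $t\ge t_\lambda$,*

$$
N_\lambda(t)=C_\lambda A^{q(\lambda)}e^{-c_\lambda t}\ \mathcal G\Big(\frac{t-t_\lambda}{\sqrt{v_\lambda}}\Big)\,[1+O(\ell^{-1/2})]. \tag{17}
$$

*At earlier times $t=\ell\,Q'(z)$, uniformly for $Q(z)$ in compact subsets of $(b-1,q(\lambda)]$,*

$$
N_\lambda(t)=C(z)A^{Q(z)}e^{-zt}\ e^{u^2/2}\,\mathcal G(-u)\,[1+O(\ell^{-1/2})],\qquad u=(c_\lambda-z)\sqrt{\ell\,Q''(z)}. \tag{18}
$$

For the rates of Eq. (4) with $\alpha=1$, $\Phi'$ diverges at $b-1$. Eqs. (17,18) then cover all $t\ge\tau\ln A$, for any $\tau>0$.

*Proof.* We use exponential tilting and a quasi-power expansion [16], made possible by the Proposition. Let $J(t)=\sum_{k>\lambda}w_{\lambda k}N_k(t)$ be the production rate of fragments of mass $\lambda$. By Eqs. (2,3), the sum $\sum_{k>\lambda}h_k(z)N_k$ has time derivative $-z\sum_{k>\lambda}h_k(z)N_k-J$. Hence

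$$
\int_0^\infty e^{zt}J(t)\,dt=h_A(z),\qquad\operatorname{Re}z<c_* .
$$

For real $z\le c_\lambda$, introduce the probability measure $\mu(ds)=e^{zs}J(s)\,ds/h_A(z)$, and put $a=c_\lambda-z$. Integration of Eq. (1) gives the exact formula

$$
N_\lambda(t)=h_A(z)\,e^{-zt}I(t),\qquad I(t)=\int_{s\le t}e^{-a(t-s)}\mu(ds). \tag{19}
$$

Let $\mu_0$ be the Gaussian law with mean $\ell Q'(z)$ and variance $v=\ell Q''(z)$. Let $\chi_0$ be its characteristic function, and $I_0$ the corresponding integral in Eq. (19).

The characteristic function of $\mu$ is $\chi(y)=h_A(z+iy)/h_A(z)$. Part (i) of the Proposition and Cauchy's estimates give $\chi=\chi_0\exp O(|y|+\ell|y|^3)$ near $y=0$. So, for small $r$,

$$
|\chi-\chi_0|\le K(|y|+\ell|y|^3)\,e^{-vy^2/4},\qquad|y|\le r .
$$

Part (ii) gives $|\chi-\chi_0|\le KA^{-\epsilon}$ for all $|y|\ge r$.

Suppose first that $a>0$. The Fourier transform of $I-I_0$ is $(\chi-\chi_0)/(a-iy)$. Averaging over a time window of length $\ell^{-2}$ multiplies it by a factor of modulus at most $\min(1,2\ell^2/|y|)$. Fourier inversion then bounds the averaged difference by

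$$
K\min\big(\ell^{-1/2},\,1/(a\ell)\big)+K\ell^2A^{-\epsilon}.
$$

Now $e^{at}I(t)$ is nondecreasing, $I\le1$, and $I_0$ has a bounded derivative. Using the windows just before and just after $t$, we can remove the average at a cost $O(\ell^{-2})$. Therefore

$$
\sup_t|I(t)-I_0(t)|\le\frac{K\ell^{-1/2}}{1+a\sqrt\ell}. \tag{20}
$$

This extends to $a=0$ by letting $a\downarrow0$ with $\mu$ fixed.

At $t=\ell Q'(z)$ one has $I_0=e^{u^2/2}\mathcal G(-u)\asymp1/(1+u)$, which proves Eq. (18). For $z=c_\lambda$, $I_0$ is the Gaussian distribution function, which proves Eq. (17).

It remains to prove Eq. (16). Denote by $I_A(t)$ the function $I$ for $z=c_\lambda$ and initial mass $A$, with $I_\lambda\equiv1$. The eigenvector property shows that

$$
\pi_k(t)=e^{c_\lambda t}\,\mathcal M_{\lambda k}N_k(t)/\mathcal M_{\lambda A}
$$

is a probability law on $k\ge\lambda$, with $\pi_\lambda(t)=I_A(t)$. The semigroup property of Eq. (1) gives

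$$
I_A(t+s)-I_A(t)=\sum_{k>\lambda}\pi_k(t)\,I_k(s).
$$

By Markov's inequality,

$$
1-I_k(s)\le e^{-\epsilon s}\,\frac{h_k(c_\lambda+\epsilon)}{h_k(c_\lambda)}\le k^Ke^{-\epsilon s}.
$$

So $I_k(s)\ge1/2$ for all $k\le n$ when $s=K\ln n$. By Eq. (20), $I_A(t+s)-I_A(t)=O((1+s)\ell^{-1/2})$. Thus $\sum_{\lambda<k\le n}\pi_k\le K\ell^{-1/2}\ln n$. Summation over dyadic blocks gives $\sum_{k>\lambda}k^{-\epsilon}\pi_k=O(\ell^{-1/2})$, uniformly in $t$. Finally, Theorem 1 yields

$$
\frac{C_\lambda e^{c_\lambda t}M_\lambda}{\mathcal M_{\lambda A}}=\sum_{k\ge\lambda}\pi_k\frac{C_\lambda k^{q(\lambda)}}{\mathcal M_{\lambda k}}=1+\big(\lambda^{q(\lambda)}C_\lambda-1\big)I_A(t)+O(\ell^{-1/2}).
$$

Together with Eqs. (8,20), this is Eq. (16). ∎

For instance, take $w_{jk}=1/k$. Ref. [3] gives $\mathcal M_{\lambda k}=\binom{k+\lambda-1}{2\lambda-1}$, and here $\Phi(p)=\frac12-\frac1{p+1}$. The step in Eq. (16) occurs at $t_\lambda=4\lambda^2\ln A$, has variance $16\lambda^3\ln A$, and multiplies the amplitude by $\lambda^{2\lambda-1}/(2\lambda-1)!$.

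Eliminating $t$ between two moments gives the precise form of the time-independent scaling of Ref. [1]. For two modes obeying Eq. (7), the plot of $\ln M_\lambda$ against $\ln M_{\lambda'}$ stays within a bounded distance of a straight line of slope $c_\lambda/c_{\lambda'}$, uniformly in $t$ and large $A$. Up to $O(\ell^{-1/2})$, its only deviations are the two steps given by Eq. (16).

*In conclusion,* the eigenmoment law is asymptotically exact for scale-invariant rates obeying Eqs. (5,7). Within the family (4), power laws with mode-dependent orders occur only on the line $\alpha=\max(1,\beta-1)$. Short and long times are joined at $t_\lambda$. Before it, the exponential rate in Eq. (18) is that of the continuous equation and does not depend on $\lambda$. After it, the discrete eigenvalue takes over. We have not obtained $C_\lambda$ in closed form for general rates, and the time evolution in the scale-dependent phases remains open.
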